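# Rigid Calabi–Yau Threefolds with Small Hodge Numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct projective Calabi–Yau threefolds with holonomy $SU(3)$ and Hodge numbers $(h^{1,1},h^{2,1})=(h,0)$ for every integer $4\le h\le 24$. For $h\ge7$ the manifolds are simply connected. They are obtained by gluing two rational elliptic surfaces along a finite group of torsion points and compactifying the resulting family of abelian surfaces; two of them need a further quotient by an involution. Together with the known example for $h=2$, this fills the rigid edge of the tip of the Hodge plot, apart from the sites $(1,0)$ and $(3,0)$.

## 1. Preamble

Candelas, Constantin and Mishra [1], continuing Refs. [2, 3], tabulated the known Calabi–Yau threefolds of height $y=h^{1,1}+h^{2,1}\le24$. The edge $h^{2,1}=0$ of their plot is difficult to populate. A rigid manifold has no Kähler mirror, so its existence cannot be inferred from the other half of the plot, and it never arises by smoothing a singular variety.

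The main source of rigid manifolds in Ref. [1] is the work of Freitag and Salvati Manni [4] on quotients of a nodal intersection of four quadrics. These entries have even Picard numbers, between 2 and 22. Further values occur sporadically. The resolved $\mathbb Z_7$ orbifold has $h^{1,1}=24$ [5]. Resolving, as in Ref. [7], the hyperconifolds of the one-parameter family tabulated in Ref. [6] gives, for example, $h^{1,1}=5$, $6$ and $15$. Here we treat the whole range.

**Theorem.** *For every integer $4\le h\le24$ there is a smooth projective threefold with holonomy $SU(3)$ and Hodge numbers $(h,0)$. For $7\le h\le 24$ it may be taken to be simply connected.*

We do not claim that each individual value is new, but we know of no earlier construction that covers this interval. The value $h=2$ is realised in Ref. [4]. Our examples do not reach $h=1$ or $h=3$.

The starting point is Schoen's fibre product of two rational elliptic surfaces [8]. Rigid fibre products in which only three singular fibres coincide were studied by Schütt [9], and Ref. [10] is a recent extension to non-reduced fibres. Bouchard and Donagi [11] lowered the Hodge numbers of smooth fibre products by taking free quotients.

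We divide instead by the graph of an isomorphism between torsion subgroups of the two fibres, a device familiar from the work of Frey and Kani [12]. The subgroups may have monodromy, and the singular fibres may coincide. The quotient is compactified by Mumford's method [13, 14]. The essential point is that the gluing both reduces the number of fibre components and removes an obstruction to projectivity. This makes the Picard number adjustable in steps of one.

Section 2 lists the manifolds. Section 3 proves the formula for their Hodge numbers, and Sections 4–6 verify the entries.

## 2. Tables

Let $S,S'$ be rational elliptic surfaces over $\mathbb P^1$, each with a section and with all singular fibres of type $I_m$. We call a point with a fibre $I_m$ a *cusp of width $m$*. A cusp is *shared* if both surfaces are singular there. Let $U$ be the complement of all the cusps, and let $E,E'$ be the two families of elliptic curves over $U$.

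A *gluing* is an isomorphism $\varphi:M\to M'$ between finite, monodromy-invariant subgroups $M\subset E$ and $M'\subset E'$, commuting with monodromy. Writing $K$ for its graph, we set
$$A=(E\times_UE')/K .$$

Near a cusp $t=0$ of width $m$ we have $E=\mathbb C^*/q^{\mathbb Z}$, where $q$ is $t^m$ times a unit. A torsion point is *toric* if it is represented by a root of unity. Let $M^0$ and $M'^0$ be the subgroups of toric points. At a shared cusp of widths $(m,m')$ put
$$K^0=K\cap(M^0\times M'^0),\qquad n=\frac{mm'\,|K^0|^2}{|K|}. \tag{2.1}$$

Table 1 gives the manifolds in decreasing order of height. The symbol $\mathsf C_p$ means that we identify a section of order $p$ on $S$ with one on $S'$, and $\mathsf F_p$ means that we identify the full $p$-torsion groups. Juxtaposition denotes a direct sum. The signs $\pm$ and the choices of $\varphi$ are explained in Sections 4 and 5. The surface $B$ and its partners appear in Table 2, and $B^\mu$ is the pull-back of $B$ by a Möbius map $\mu$.

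**Table 1.** *Rigid Calabi–Yau threefolds. For each glued manifold, $h^{1,1}=\sum n$. The last column gives the widths of the unshared cusps of $S$ and of $S'$.*

| $(\chi,y)$ | $(h^{11},h^{21})$ | $S,\ S'$ | Gluing | Shared $(m,m')$ | $\lvert K^0\rvert$ | $n$ | Unshared |
|---|---|---|---|---|---|---|---|
| (48, 24) | (24, 0) | $B,B^\mu$ | $\mathsf C_3$ | (2,2), (6,3), (3,6) | 3, 1, 1 | 12, 6, 6 | 1; 1 |
| (46, 23) | (23, 0) | §5 | $\mathsf F_3$ | (7,1), (2,5), (1,4), (1,1), (1,1) | all 3 | 7, 10, 4, 1, 1 | –; – |
| (44, 22) | (22, 0) | $B,S_{22}$ | $\mathsf C_2$ | (6,2), (2,6), (3,1), (1,2) | 1, 1, 2, 2 | 6, 6, 6, 4 | –; 1 |
| (42, 21) | (21, 0) | $B,B^\mu$ | $\mathsf C_2$ | (3,6), (6,2), (1,3) | 1, 1, 2 | 9, 6, 6 | 2; 1 |
| (40, 20) | (20, 0) | $B,B^\mu$ | $\mathsf C_2$ | (3,6), (6,3), (1,1) | 1, 1, 2 | 9, 9, 2 | 2; 2 |
| (38, 19) | (19, 0) | $B,S_{19}$ | $\mathsf C_2$ | (6,2), (2,2), (3,6), (1,1) | 1, 1, 1, 2 | 6, 2, 9, 2 | –; 1 |
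| (36, 18) | (18, 0) | $B,S_{18}$ | $\mathsf C_2$ | (6,2), (2,4), (3,4), (1,1) | 1, 1, 1, 2 | 6, 4, 6, 2 | –; 1 |
| (34, 17) | (17, 0) | $B,S_{17}$ | $\mathsf F_2$ | (6,6), (2,2), (3,1), (1,1) | 1, 2, 2, 2 | 9, 4, 3, 1 | –; 2 |
| (32, 16) | (16, 0) | $B,B^\mu$ | $\mathsf C_3$ | (2,6), (6,3), (1,2) | 1, 1, 3 | 4, 6, 6 | 3; 1 |
| (30, 15) | (15, 0) | $B,B^\mu$ | $\mathsf C_2\mathsf C_3$ | (1,2), (3,3), (6,6) | 3, 2, 1 | 3, 6, 6 | 2; 1 |
| (28, 14) | (14, 0) | $B,B^\mu$ | $\mathsf C_2\mathsf C_3$ | (1,3), (2,2), (6,6) | 2, 3, 1 | 2, 6, 6 | 3; 1 |
| (26, 13) | (13, 0) | $B,B^\mu$ | $\mathsf C_2\mathsf F_3^+$ | (1,1), (2,2), (3,6) | 6, 3, 3 | 2, 2, 9 | 6; 3 |
| (24, 12) | (12, 0), $X_a$ | $B,B^\mu$ | $\mathsf C_2\mathsf C_3$ | (3,6), (6,3), (1,1) | 1, 1, 6 | 3, 3, 6 | 2; 2 |
| (24, 12) | (12, 0), $X_b$ | $B,B^\mu$ | $\mathsf C_2\mathsf C_3$ | (3,6), (6,3), (2,2) | 1, 1, 3 | 3, 3, 6 | 1; 1 |
| (22, 11) | (11, 0) | $B,B^\mu$ | $\mathsf C_2\mathsf C_3$ | (1,2), (3,1), (6,6) | 3, 2, 1 | 3, 2, 6 | 2; 3 |
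| (20, 10) | (10, 0) | $B,B^\mu$ | $\mathsf C_2\mathsf C_3$ | (2,6), (6,2), (1,1) | 1, 1, 6 | 2, 2, 6 | 3; 3 |
| (18, 9) | (9, 0) | $\widehat{X_a/\mathbb Z_2}$, §6 | | | | | |
| (16, 8) | (8, 0) | $B,B^\mu$ | $\mathsf C_2\mathsf C_3$ | (1,2), (6,3), (3,1) | 3, 1, 2 | 3, 3, 2 | 2; 6 |
| (14, 7) | (7, 0) | $B,B^\mu$ | $\mathsf C_2\mathsf C_3$ | (1,2), (2,6), (3,1) | 3, 1, 2 | 3, 2, 2 | 6; 3 |
| (12, 6) | (6, 0) | $X_b/\mathbb Z_2$, §6 | | | | | |
| (10, 5) | (5, 0) | $B,B^\mu$ | $\mathsf F_2^-\mathsf C_3$ | (1,3), (3,1), (6,6) | 2, 2, 1 | 1, 1, 3 | 2; 2 |
| (8, 4) | (4, 0) | $B,B^\mu$ | $\mathsf C_2\mathsf F_3^-$ | (1,2), (2,1), (6,6) | 3, 3, 1 | 1, 1, 2 | 3; 3 |

**Table 2.** *The surfaces $y^2=x(x^2+a_2x+a_4)$. Here $\beta=-135+96\sqrt2$, a root of $\beta^2+270\beta-207$.*

| | $a_2$ | $a_4$ | $\delta=a_2^2-4a_4$ |
|---|---|---|---|
| $B$ | $1+6t-3t^2$ | $-16t^3$ | $(1+t)^3(1+9t)$ |
| $S_{17}$ | $1+9t+12t^2$ | $-4t^3$ | $(1+t)(1+9t)(1+4t)^2$ |
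| $S_{18}$ | $2+2t-288t^2$ | $(1+t)^2$ | $1152\,t^2(1+9t)(8t-1)$ |
| $S_{19}$ | $2+3t+\beta t^2$ | $(1+t)^3$ | $t^2\big(\beta^2t^2+(6\beta-4)t+4\beta-3\big)$ |
| $S_{22}$ | $-5+54t+27t^2$ | $-256t$ | $(1+9t)^2(1+t)(25+9t)$ |

## 3. The compactification and its Hodge numbers

At an unshared cusp one of $E,E'$ has trivial local monodromy. Both $M$ and $M'$ therefore extend to groups of local sections there.

**Proposition.** *Suppose that $E$ and $E'$ are not isogenous, and that:*

* **(A)** *at each unshared cusp, $M$ or $M'$, as appropriate, meets every component of the singular fibre;*
* **(B)** *at each shared cusp, either $K^0\neq0$, or both $m>|M'^0|$ and $m'>|M^0|$.*

*Let $s$ be the total number of cusps. Then $A$ has a smooth projective compactification $X$ with $K_X\cong\mathcal O_X$, $h^{1,0}=h^{2,0}=0$ and*
$$h^{2,1}=s-5,\qquad h^{1,1}=s-5+\sum_{\rm shared}n. \tag{3.1}$$
*If there is a shared cusp, the holonomy is $SU(3)$. If the groups $K^0$, transported to one fibre, generate $K$, then $X$ is simply connected.*

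For $K=0$, condition (B) is Schoen's condition $m,m'>1$. With no shared cusps, (3.1) gives the familiar values $(19,19)$ for the generic fibre product and $(3,3)$ for its quotient by $\mathbb Z_6$.

### 3.1 The singular fibres

Suppose first that only $S$ is singular at the centre of a small disc $\Delta$. Then $S\times_\Delta S'$ is smooth. The group $K$ acts on it by translations, and acts freely because it does so on the second factor. We extend $A$ by the quotient. The central fibre has Euler number zero, and by (A) it is irreducible.

At a shared cusp put $T=(\mathbb C^*)^2/K^0$. Its cocharacter lattice $N\subset\mathbb R^2$ contains $\mathbb Z^2$ with index $|K^0|$. The preimage of $K$ in $(\mathbb C^*)^2$ has torsion subgroup $K^0$, and monodromy changes its elements only by elements of $K^0$. Modulo $K^0$ it is therefore a free group of rank two, consisting of single-valued maps
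$$t\mapsto t^{\,l}u_l(t),\qquad l\in N,\quad u_l:\Delta\to T\ \text{holomorphic}.$$
The exponents $l$ form a lattice $L\subset N$, which contains $m\mathbb Z\times m'\mathbb Z$ with index $|K/K^0|$. Hence $[N:L]=n$, and over the punctured disc $A=(T\times\Delta^*)/L$.

Take an $L$-periodic triangulation of $\mathbb R^2$ with vertex set $N$; it will be specified in §3.2. The cones over its triangles, placed at height one, define a toric threefold $Z$ with a function $t:Z\to\mathbb C$. This threefold is smooth, since a lattice triangle with no further lattice points is unimodular.

Mumford's construction [13, 14] states that, for small $\Delta$, the group $L$ acts freely and properly discontinuously on $t^{-1}(\Delta)$, and that the quotient is proper over $\Delta$. We extend $A$ by this quotient. The components of the central fibre are the images of the toric surfaces $Z_v$, for $v\in N/L$, so there are $n$ of them. The fibre has $2n$ zero-dimensional strata, one for each triangle, and so has Euler number $2n$.

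We now have a compact complex manifold $\pi:X\to\mathbb P^1$ with a section, and
$$\chi(X)=2\sum n. \tag{3.2}$$

If $\omega,\omega'$ are local generators of the Hodge bundles of $S,S'$, then $\omega\wedge\omega'\wedge dt$ is regular and nowhere zero on $X$. At a shared cusp this holds because all rays of the fan have height one, and elsewhere it is clear. Each Hodge bundle is $\mathcal O(1)$, so $K_X=\pi^*\mathcal O(-2+1+1)$ is trivial.

### 3.2 Projectivity

Let $D$ and $D'$ be the closures of the kernels of $A\to E/M$ and $A\to E'/M'$. We shall find positive rational numbers $c,c'$ such that
$$\mathcal H=cD+c'D'+(\text{components of the shared fibres})$$
is ample on every fibre. A multiple of $\mathcal H$, twisted by a large multiple of a fibre, is then ample on $X$.

Away from the shared cusps, $\mathcal H$ pulls back to $c\,(M\times S')+c'(S\times M')$. This is ample on each fibre, by (A).

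At a shared cusp, a divisor is ample on $Z_v$ exactly when it has positive degree on all the boundary curves. Consider an edge $v_1v_2$, with adjacent triangles having third vertices $v_3,v_4$. Write $v_3+v_4=k_1v_1+k_2v_2$ with $k_1+k_2=2$. The degree of $\sum\psi(v)Z_v$ on the corresponding curve is the *bend*
$$\psi(v_3)+\psi(v_4)-k_1\psi(v_1)-k_2\psi(v_2).$$

Use coordinates $(\xi,\eta)$ on $\mathbb R^2$. We have $E/M=\mathbb C^*/\bar q^{\,\mathbb Z}$, where $\bar q$ vanishes to order
$$d=m\,|M^0|^2/|M|. \tag{3.3}$$
The map $A\to E/M$ is induced by a character $\theta$ of $T$, which corresponds to the linear form $\ell=|M^0|\,\xi$.

The preimage of $D$ in $Z$ is the locally finite union of the closures of the hypersurfaces $\theta=\bar q^{\,j}$, for $j\in\mathbb Z$. In particular $D$ is an analytic divisor. The function $\theta-\bar q^{\,j}$ has order $\min(\ell(v),jd)$ along $Z_v$, so the $j$-th hypersurface has the bends of $-\min(\ell,jd)$. Summing over $j$, the divisor $D$ has the bends of
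$$\frac{\ell^2}{2d}=\frac{|M|\,\xi^2}{2m}$$
plus an $L$-periodic function. The same applies to $D'$. Adding components of the fibre changes the periodic part arbitrarily.

It is therefore enough to find a triangulation, and a rational $L$-periodic function $f$, such that all bends of $Q+f$ are positive, where
$$Q=c\,\frac{\xi^2}{m}+c'\,\frac{\eta^2}{m'} .$$

The lower convex hull of the graph of $Q|_N$ defines the Delaunay subdivision. This is a triangulation unless $N$ has a $Q$-orthogonal basis $b_1,b_2$, in which case it consists of the rectangles spanned by $b_1,b_2$. In the first case we take $f=0$. In the second case it suffices to take $f$ small, with
$$f(v)-f(v+b_1)-f(v+b_2)+f(v+b_1+b_2)\neq0\quad\text{for all }v\in N, \tag{3.4}$$
since the sign of this expression selects a diagonal of each rectangle. If $b_1,b_2\notin L$, each expression (3.4) is a nonzero linear form in the values of $f$, and a generic $f$ will do.

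Suppose $K^0=0$. Then $N=\mathbb Z^2$, and $b_1,b_2$ is the standard basis. The intersections of $L$ with the two axes are generated by $m/|M'^0|$ and $m'/|M^0|$. Condition (B) thus says exactly that $b_1,b_2\notin L$.

Suppose $K^0\ne0$. Since $K^0$ meets neither factor, $N$ has no basis along the axes. Any given basis is then $Q$-orthogonal for at most one ratio $c/c'$. As $c/c'$ ranges over a compact interval, orthogonal bases have bounded length, so only finitely many ratios are excluded. We choose a rational ratio that is not excluded at any cusp. This proves that $X$ is projective.

### 3.3 Topology

The monodromy has no invariants on the first cohomology of a smooth fibre, so $b_1(X)=0$ by the Leray sequence. Serre duality gives $h^{2,0}=0$. Hence $h^{1,1}$ is the Picard number.

Let $s_0$ be the number of shared cusps. By the Shioda–Tate formula, a semistable rational elliptic surface with $k$ cusps has Mordell–Weil rank $k-4$. The two ranks therefore add up to $s+s_0-8$.

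The generic fibre of $X$ is isogenous to a product of two non-isogenous curves, so its Néron–Severi rank is 2. Its Picard group thus has rank $2+(s+s_0-8)$. The vertical divisors contribute $1+\sum(n-1)$. Adding these gives $h^{1,1}=s-5+\sum n$, and (3.2) gives $h^{2,1}=s-5$.

If there is a shared cusp then $\chi\neq0$, so no finite étale cover of $X$ has a torus factor. The Beauville–Bogomolov decomposition [15] then shows that the holonomy is $SU(3)$.

Finally, since $\pi$ has a section, $\pi_1(X)$ is a quotient of $H_1(A_t,\mathbb Z)$. This lattice is an extension of $K$ by $H_1(E_t,\mathbb Z)\oplus H_1(E'_t,\mathbb Z)$. The latter subgroup dies in $X$: it is generated by vanishing cycles, because $S$ and $S'$ are simply connected. At a shared cusp the whole of $N=\pi_1(T)$ dies, and its image in $K$ is $K^0$. So $\pi_1(X)$ is a quotient of $K/\langle K^0\rangle$. This completes the proof of the Proposition. ∎

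## 4. The manifolds built on $B$

Regard $a_2$ and $a_4$ in Table 2 as forms of degrees 2 and 4. In each row they have no common zero on $\mathbb P^1$. The section $P=(0,0)$ has order two. A zero of $a_4$ of order $k$ is a cusp of width $2k$, at which $P$ is not toric. A zero of $\delta$ of order $k$ is a cusp of width $k$, at which $P$ is toric.

Thus $B$, which is one of Beauville's surfaces [16], has cusps of widths $6,2,3,1$ at
$$t=0,\ \infty,\ -1,\ -1/9 .$$
It also has the section $R=\big(4t^2,\,4t^2(1+t)\big)$ of order three, which passes through the node only at $t=0$ and $t=-1$. So on $B$ the section of order $p\in\{2,3\}$ is toric exactly when $p\nmid m$.

### 4.1 The pairs $B,B^\mu$

Three pairs $(m,m')$ determine $\mu$, and they extend uniquely to a permutation of $\{1,2,3,6\}$. The cusps of $B$ have cross-ratio 9, which is preserved only by the identity and the double transpositions.

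In each row of Table 1 the permutation is a transposition, a 3-cycle or a 4-cycle. The fourth cusps of $B$ and $B^\mu$ are therefore distinct. Hence $s=5$, and $E,E'$ are not isogenous because their sets of cusps differ.

The gluings $\mathsf C_2$ and $\mathsf C_3$ always exist. For $\mathsf C_p$, the order of $K^0$ is $p$ if both sections are toric and 1 otherwise.

For $\mathsf F_p$, note that the monodromy on the $p$-torsion of $B$ fixes the section of order $p$. It is therefore cyclic of order $p$, generated by a transvection $\gamma$, and it is ramified at the two cusps with $p\nmid m$. In the rows that use $\mathsf F_p$, these two cusps are the same points for $B$ and $B^\mu$. All transvections in $GL_2(\mathbb F_p)$ are conjugate, so the two local systems are isomorphic.

At the two ramified cusps the toric points form the line fixed by $\gamma$, so $\varphi$ matches the toric lines. At the third shared cusp the toric lines are among the other $p$ lines, which $\gamma$ permutes transitively. By composing $\varphi$ with a power of $\gamma$, we can make them correspond ($\mathsf F_p^+$) or not ($\mathsf F_p^-$).

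These rules give the columns $|K^0|$ and $n$. Condition (A) holds because every prime dividing an unshared width occurs in the gluing.

Condition (B) needs checking only where $K^0=0$. For gluings of type $\mathsf C$, the following cases occur, up to exchanging the two surfaces.

* Both $M^0$ and $M'^0$ are trivial, and $m,m'>1$.
* $(m,m')=(3,6)$, with $(|M^0|,|M'^0|)=(2,1)$.
* $(m,m')=(2,6)$, with $(|M^0|,|M'^0|)=(3,1)$.

For $\mathsf F_p^-$ the cusp is $(6,6)$, with $|M^0|=|M'^0|=p$. In every case (B) holds.

### 4.2 The pairs $B,S_h$

Each $S_h$ has five cusps. Four of them lie at $0,\infty,-1,-1/9$, and Table 1 lists their widths in this order. The fifth lies at $-1/4$ for $S_{17}$, at $1/8$ for $S_{18}$ and at $-25/9$ for $S_{22}$.

For $S_{19}$, the equation for $\beta$ says that $\delta(-1/9)=0$. The remaining root of $\delta$ is $-9(4\beta-3)/\beta^2$. It is not $0$. It is not $-1$, since $\delta(-1)=(\beta-1)^2$. It is not $-1/9$, since otherwise $\beta^2=81(4\beta-3)$ and $\beta$ would be rational.

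So $s=5$ in all four cases, and the curves are not isogenous.

For $h=18,19,22$ we identify the sections $P$. The unshared cusp has width one, so (A) holds. At a shared cusp with $K^0=0$ both widths exceed one. If $P$ is toric on one surface there, the other width is 4 or 6. So (B) holds.

For $h=17$, let $u^2=(1+t)(1+9t)$. The points of order two other than $P$ have
$$x_\pm=\tfrac12(-a_2\pm e\,u),$$
where $e=1+t$ on $B$ and $e=1+4t$ on $S_{17}$. Define $\varphi$ by $P\mapsto P$ and $x_\pm\mapsto x_\mp$.

At $t=-1$ and $t=-1/9$ the toric point is $P$ on both curves, so $|K^0|=2$. At $t=0$ and $t=\infty$ the toric point is the one that avoids the node $x=0$.

* At $t=0$, on the branch $u=1$, it is $x_-$ on both curves. Hence $K^0=0$, and (B) reads $6>2$.
* At $t=\infty$, on the branch $u\sim3t$, it is $x_+$ on $B$ and $x_-$ on $S_{17}$. Hence $|K^0|=2$.

Condition (A) holds because the full 2-torsion meets both components of the unshared $I_2$.

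### 4.3 Fundamental groups

Consider the rows of this section with $h\ge7$, leaving aside the auxiliary manifold $X_b$. Each summand $\mathsf C_p$ lies in some $K^0$. For $\mathsf F_3^+$ in the row $h=13$, and for $\mathsf F_2$ in the row $h=17$, the groups $K^0$ contain two distinct lines of the $p$-torsion. The groups $K^0$ therefore generate $K$, and these manifolds are simply connected.

## 5. The manifold with Hodge numbers $(23,0)$

We need two surfaces with the same five cusps and isomorphic 3-torsion. We find them in a twisted Hesse pencil, of the kind used in Refs. [17, 18].

For constants $\lambda\neq0$ and $\nu$, put $w=\lambda t+\nu$ and
$$\Psi(\sigma,t)=3\sigma^4+4(t^2+w)\sigma^3+12t\sigma^2+12\sigma+4w .$$
Write this as $\sum\binom4i c_i\sigma^{4-i}$. The two invariants of the quartic are
$$I=c_0c_4-4c_1c_3+3c_2^2=0,\qquad J=4t^3+36tw-27-4w(t^2+w)^2 .$$
Let
$$H=(c_0c_2-c_1^2)\sigma^4+\cdots,\qquad G=(c_0^2c_3-3c_0c_1c_2+2c_1^3)\sigma^6+\cdots$$
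be its Hessian and its sextic covariant. They have degree at most 4 and 6 in $t$. The classical syzygy $G^2+4H^3=\Psi^2(IH-J\Psi)$ shows that the curve
$$y^2=x^3+3Hx+G \tag{5.1}$$
has discriminant $432\,J\,\Psi^3$.

Fix $t$ with $J\neq0$. Then $\Psi$ has four simple roots, at which $H\ne0$. So (5.1), as a family over the $\sigma$-line, has four fibres $I_3$ and trivial monodromy on its 3-torsion.

The set $\{J\Psi\ne0\}$ is a fibre bundle over $\{J\ne0\}$ with connected fibres. The 3-torsion of (5.1) is therefore pulled back from the $t$-line. In particular, *any two constant values of $\sigma$ give surfaces with isomorphic 3-torsion*, over the set where both are smooth.

To locate the cusps, let $\tau(r)=r^2/2-1/r$. Expanding shows that
$$\Psi=(\sigma-r)^3\,(3\sigma+r+4/r^2)\qquad\text{when }\ t=\tau(r),\ \ w=-r-r^4/4. \tag{5.2}$$
The two conditions in (5.2) are compatible with $w=\lambda t+\nu$ exactly when
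$$r^5+2\lambda r^3+4r^2+4\nu r-4\lambda=0. \tag{5.3}$$
Distinct roots $r$ give distinct zeros $\tau(r)$ of $J$, because $r$ is the triple root of $\Psi$. Since $J$ has degree five,
$$J=-4\lambda\prod_r\big(t-\tau(r)\big).$$
This holds first for generic $\lambda,\nu$, and then by continuity whenever $\lambda\ne0$.

Now let $\kappa$ be a root of the irreducible cubic $(1+\kappa)^3+\kappa$, and choose $a,\lambda,\nu$ by
$$a^3=\frac{4(1+\kappa)}{\kappa^2},\qquad \lambda=-a^2,\qquad \nu=\frac{a^4}4-2a .$$
The number $a^3$ is irrational, since $\kappa$ has degree three. Equation (5.3) becomes
$$(r-a)^2\big(r(r+a)^2+4\big)=0 .$$

The cubic factor has distinct roots because $a^3\neq27$, and none of them equals $a$ because $a^3\ne-1$. No root of (5.3) has $r^3=-1$, since that would again force $a^3=-1$ or $27$. So in (5.2) the simple root differs from the triple root, and $H$ is a nonzero multiple of $(\sigma-r)^4$.

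By the choice of $\kappa$ and $a$, the number $b=\kappa a$ is a root of the cubic factor, and $a^2b^2=4(a+b)$. The latter equation gives $a+4/a^2=b+4/b^2$. Put
$$\sigma_0=-\tfrac13\,(a+4/a^2),$$
which is nonzero because $a^3\neq-4$. By (5.2), the quadratic polynomial $\Psi(\sigma_0,t)$ has the two distinct roots $\tau(a)$ and $\tau(b)$. Moreover $\sigma_0$ is never the triple root in (5.2). That could happen only at $\tau(a)$ or $\tau(b)$, where $\sigma_0$ is the simple root.

Let $S$ be the surface (5.1) at $\sigma=\infty$, and let $S'$ be the surface at $\sigma=\sigma_0$. On both, $H$ has degree exactly four in $t$ and does not vanish at any zero of $J$. So both are semistable rational elliptic surfaces. Their discriminants give the following widths.

| $t$ | $\infty$ | $\tau(a)$ | $\tau(b)$ | the other two zeros of $J$ |
|---|---|---|---|---|
| $S$ | 7 | 2 | 1 | 1, 1 |
| $S'$ | 1 | 5 | 4 | 1, 1 |

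By (3.3), an isogeny would make all the products $mm'$ equal modulo squares. They are $7,10,4,1,1$, so the curves are not isogenous.

We glue along the 3-torsion. All widths are prime to 3, so at each cusp the toric line is the unique line fixed by the local monodromy, and $\varphi$ respects it. Hence $|K^0|=3$ and $n=mm'$. There are no unshared cusps and $s=5$. The Proposition gives
$$(h^{1,1},h^{2,1})=(7+10+4+1+1,\ 0)=(23,0).$$
The toric lines are spanned by the vanishing cycles of $S$, so the groups $K^0$ generate $K$. The manifold is simply connected.

## 6. The manifolds with Hodge numbers $(9,0)$ and $(6,0)$

Let $X$ be $X_a$ or $X_b$. The map $\mu$ exchanges the cusps of widths 3 and 6, and it fixes the third shared cusp $z$. It is therefore an involution. Its second fixed point $z'$ is not a cusp, because the fourth cusp is unshared.

The fibre $A_t$ is $(E_t\times E_{\mu(t)})/K$, where $K$ is generated by $(P+R,P+R)$. Define
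$$g:A_t\to A_{\mu(t)},\qquad g(u,v)=(P-v,\,-u).$$
Then $g^2$ is translation by $(P,P)\in K$, so $g$ is an involution.

Over $z'$ it has no fixed point, since $(P-v-u,\,-u-v)$ cannot lie in the diagonal group $K$. It acts there by $-1$ on the base and with determinant $-1$ on the fibre. Hence it preserves the holomorphic three-form.

We now choose the compactification so that $g$ extends. Over the unshared cusps it extends automatically. Take $c=c'$. At the cusps $(3,6)$ and $(6,3)$ we have $K^0=0$, so this ratio is allowed. We choose $f$ at one of them and transport it to the other by $g$.

At $z$ the form $Q$ is a multiple of $\xi^2+\eta^2$. In the coordinates of §3.1, $g$ is a monomial map composed with multiplication by units. It therefore extends provided the induced affine map preserves the triangulation. Let $k$ be the number of components over $z$ that $g$ preserves.

**The manifold $X_a$.** Here $z$ has width one, and
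$$N=\mathbb Z^2+\mathbb Z\cdot\tfrac16(1,1),\qquad L=\mathbb Z^2,\qquad g(\xi,\eta)=(-\eta,-\xi).$$
The basis $b_1=\frac16(1,1)$, $b_2=\frac12(1,-1)$ is orthogonal. In $N/L=\mathbb Z_6$ we have $b_1=1$ and $b_2=3$, and $g$ acts as $-1$.

Take $f(i)$ to be a small rational multiple of $\cos(\pi i/3)$. It is $g$-invariant, and the expression (3.4) equals $2\big(f(i)-f(i+1)\big)\neq0$. So we obtain an invariant triangulation, with $k=2$.

**The manifold $X_b$.** Here $z$ has width two, and
$$N=\mathbb Z^2+\mathbb Z\cdot\tfrac13(1,1),\qquad L=\langle(2,0),(1,1)\rangle,\qquad g(\xi,\eta)=(1-\eta,-\xi).$$
The basis $\frac13(1,1)$, $\frac13(2,-1)$ spans an acute triangle. The Delaunay subdivision is therefore a triangulation, and it is invariant because $g$ is an isometry. The parity of $3(\xi+\eta)$ is well defined on $N/L$, and $g$ reverses it. Thus $k=0$.

In both cases $g$ preserves the three-form, so its fixed locus is a disjoint union of smooth curves. These lie over $z$. Each is a double curve of the fibre or the closure of a coset of a subtorus, and so is rational.

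Both Mordell–Weil ranks vanish, so $H^2(X,\mathbb Q)$ is spanned by $D$, $D'$ and the vertical divisors. Modulo vertical divisors, $g$ exchanges $D$ and $D'$. On the vertical divisors its trace is $1+(k-1)$. Hence
$$\operatorname{tr}(g\,|\,H^2)=k .$$
Since $X$ is rigid, $g$ has trace 2 on $H^3$. The Lefschetz number is $2+2k-2=2k$, so there are exactly $k$ fixed curves.

The quotient $X/g$ has transverse $A_1$ singularities along these curves. Blowing them up gives a smooth projective Calabi–Yau threefold with
$$h^{1,1}=\tfrac12(12+k)+k,\qquad h^{2,1}=0 .$$
This is $(9,0)$ for $X_a$ and $(6,0)$ for $X_b$. The holonomy is $SU(3)$, again because $\chi\ne0$.

Finally, $X_a$ is simply connected and $g$ has fixed points on it. The quotient is then simply connected [19], and so is its resolution. This completes the proof of the Theorem. ∎
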